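# The Cardy condition for moduli spaces of open–closed surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Doubek and Markl proved that the modular operad of homeomorphism classes of open–closed surfaces is the modular completion of its genus zero part modulo the Cardy condition. We determine what this theorem becomes when homeomorphism classes are replaced by moduli spaces. With the Cardy condition imposed coherently, the derived completion has the homotopy type of the moduli space for every stable surface with free boundary, in every genus. Without it, the derived completion is a union of classifying spaces of stabilizers of compression bodies. Finally, for each $k$ we find the smallest set of surfaces that generates all open–closed moduli spaces with $k$-connected homotopy fibres. This set is finite.

## 1. Introduction

### 1.1 Surfaces and derived completions

A *surface* is a compact connected oriented surface with finitely many disjoint parametrized *legs* in its boundary. A leg is *open* (an interval) or *closed* (a whole circle). The rest of the boundary is *free*. A boundary circle without legs is *empty*. As in [DM], the sphere and the disc with a closed leg are excluded.

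Let $g$ be the genus, $r$ the total number of boundary circles, and $o$ the number of open legs. The surface is *stable* if $4g+2r+o>4$. There are four unstable surfaces with legs:

- the disc with one open leg;
- the *strip*, a disc with two open legs;
- the *cylinder*, an annulus with two closed legs;
- the annulus with one closed leg and one empty circle.

Let $\Gamma(\Sigma)$ be the group of isotopy classes of orientation-preserving homeomorphisms fixing the legs pointwise. For stable $\Sigma$, the space $B\Gamma(\Sigma)$ is the homotopy type of the corresponding moduli stack of Riemann surfaces.

A *decorated graph* is a finite connected graph with labelled legs, whose legs and edges are coloured open or closed. Each vertex carries a surface whose legs are identified with the half-edges there. A morphism contracts a set of edges, loops allowed, and sews the surfaces along them. It then applies an isomorphism of graphs and an isotopy class of homeomorphisms at each vertex. Sewing uses the reflection of the parameter interval or circle.

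For a class $\mathcal F$ of surfaces, let $\mathbf E(\mathcal F)$ be the classifying space of the full subcategory of graphs decorated by members of $\mathcal F$. By Thomason's theorem [T], this is the homotopy colimit over graphs of the products $\prod_v B\Gamma(\Sigma_v)$. It is the derived modular operad generated by the moduli spaces of $\mathcal F$, subject to all sewings that stay in $\mathcal F$.

Let $\mathrm{Pl}$ be the class of planar (genus zero) surfaces. Define $\mathbf E^{\rm cyc}$ in the same way as $\mathbf E(\mathrm{Pl})$, but allow only forests to be contracted. This is the derived modular envelope, in the sense of [C1, G], of the genus zero cyclic operad.

Sewing all edges maps these spaces to $\coprod_\Sigma B\Gamma(\Sigma)$. A subscript $\Sigma$ denotes the part over $B\Gamma(\Sigma)$.

The set $\pi_0\mathbf E^{\rm cyc}$ is the symmetrized modular completion $\mathrm{Mod}(\mathcal{OC})$ of [DM]. In $\pi_0\mathbf E(\mathrm{Pl})$ one may also contract a loop joining two open legs $u,v$ on the same boundary circle. For the disc with four open legs $(u,a,v,b)$, this is the Cardy relation. Every other instance follows from this one by sewing planar surfaces to $a$ and $b$. Hence
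$$\pi_0\mathbf E(\mathrm{Pl})=\mathrm{Mod}(\mathcal{OC})/\text{Cardy}.$$
The space $\mathbf E(\mathrm{Pl})$ is the derived form of the *premodular* completion of [DM]. This is what we mean by imposing the Cardy condition coherently.

### 1.2 Previously known results

**Components.** The main theorem of Doubek and Markl [DM] says that every $\mathbf E(\mathrm{Pl})_\Sigma$ is connected. Finite lists of open–closed sewing relations go back to Lewellen [Lew]; see also [KP, LP, KLR, DM].

**One kind of sewing.** Costello [C1] proved that discs generate the open moduli spaces in the derived sense. Giansiracusa [G] reproved this, and showed that planar surfaces without free boundary generate the classifying spaces of handlebody groups.

**Hochschild extensions.** Costello [C2] extended open field theories to open–closed ones by assigning Hochschild homology to the circle. Barkan, Steinebrunner and Zhang [BSZ] did so at the level of spaces. In their bordism category the circle is not dualizable, so these results do not describe the two-coloured modular operad.

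**Closed surfaces.** Genus at most one suffices to present the closed mapping class groupoids [BK]. Basualdo Bonatto and Robertson [BR] recently proved this in modular operadic form. Steinebrunner [St] has announced an obstruction theory for the genus filtration of the closed surface operad.

I know of no earlier homotopical version of the Doubek–Markl theorem.

### 1.3 New results

Call a class $\mathcal T$ *topological* if it contains all discs and annuli, membership depends only on $(g,r)$, and it is closed under cutting along arcs and curves that are not null-homotopic. Examples are $\mathrm{Pl}$ and the class of all discs and annuli.

**Theorem A.** *Let $\Sigma$ be a stable surface with non-empty free boundary. Then*
$$\mathbf E(\mathrm{Pl})_\Sigma\longrightarrow B\Gamma(\Sigma)$$
*is a homotopy equivalence. The same holds with any topological class in place of $\mathrm{Pl}$.*

Call $N\lhd\pi_1\Sigma$ a *compression subgroup* if it is the normal closure of finitely many disjoint simple closed curves, contains the classes of the closed legs, and has free quotient.

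**Theorem B.** *For every stable $\Sigma$, the homotopy fibre of $\mathbf E^{\rm cyc}_\Sigma\to B\Gamma(\Sigma)$ is homotopy equivalent to the discrete set of compression subgroups. Hence*
$$\mathbf E^{\rm cyc}_\Sigma\simeq\coprod_{[N]}B\,\mathrm{Stab}_{\Gamma(\Sigma)}(N),$$
*where $[N]$ runs over the $\Gamma(\Sigma)$-orbits of compression subgroups.*

To picture $N$, attach 2-handles to $\Sigma\times[0,1]$ along the curves and the closed legs, and fill in the resulting spheres. This gives a compression body $W$ with $N=\ker(\pi_1\Sigma\to\pi_1W)$. The components of its inner boundary are the "nests" of [DM]. Without free boundary, $W$ is a handlebody and we recover Giansiracusa's theorem.

Theorem B shows that Theorem A is sharp.

**Corollary.** *For stable $\Sigma$, the map $\mathbf E(\mathrm{Pl})_\Sigma\to B\Gamma(\Sigma)$ is a homotopy equivalence if and only if $\Sigma$ has free boundary or genus zero.*

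The last theorem covers all stable surfaces. Put
$$
d(\Sigma)=\begin{cases}
o-4 & g=0,\ r=1,\\
o+r-4 & g=0,\ r\ge2,\\
o+r+2g-3 & g\ge1,\ r\ge1,\\
2g-2 & r=0.
\end{cases}
$$
Let $\mathcal S_k$ be the class of stable surfaces without empty circles and with $d\le k$. It contains finitely many homeomorphism types. For a class $\mathcal S$ of stable surfaces, let $\mathcal S^+$ be $\mathcal S$ together with the strip and the cylinder.

**Theorem C.** *Let $k\ge0$.*

1. *The homotopy fibre of $\mathbf E(\mathcal S^+)_\Sigma\to B\Gamma(\Sigma)$ is $k$-connected for every stable $\Sigma$ if and only if $\mathcal S\supseteq\mathcal S_k$.*
2. *If $\mathcal S=\mathcal S_k\cap\mathcal T$ with $\mathcal T$ topological, this fibre is $k$-connected for every stable $\Sigma$ with free boundary.*

In the following table a surface is listed by its boundary circles. The letter $c$ denotes a closed leg, and a number $m$ denotes a circle with $m$ open legs.

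| $d$ | genus 0 | genus 1 |
|---|---|---|
| $-1$ | $(3),\ (c,1),\ (c,c,c)$ | |
| $0$ | $(4),\ (c,2),\ (1,1),\ (c,c,1),\ (c,c,c,c)$ | $(c)$ |
| $1$ | $(5),\ (c,3),\ (2,1),\ (c,c,2),\ (c,1,1),\ (c,c,c,1),\ (c,c,c,c,c)$ | $(1),\ (c,c)$ |

The first row consists of the three generators of [DM]. The second row carries Lewellen's six sewing constraints, with the Cardy condition on $(1,1)$. The case $k=1$ is an open–closed two-level principle: these eighteen surfaces, with the strip and cylinder, present the mapping class groups of all stable surfaces, and none of the eighteen can be omitted.

No novelty is claimed for the purely closed cases of Theorems B and C, or for sufficiency when $k=0$. The reduction to posets follows the strategy of [G]. The surgery arguments adapt Hatcher's flow on arc complexes [Hat] and the outermost arc surgery used for disc complexes [McC].

## 2. The homotopy fibres

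From now on $\Sigma$ is stable. Homotopical terms applied to a poset refer to its nerve.

An *arc* is a properly embedded interval with ends in the free boundary, away from the legs. A *curve* is an embedded circle in the interior that is not null-homotopic. A *cut* $\lambda$ is a finite set of disjoint arcs and curves. Cutting along it gives surfaces called its *pieces*, with two new legs for each member of $\lambda$. Let $G_\lambda$ be the dual graph.

An arc or curve is *inessential* if it separates $\Sigma$ and one of its two pieces is unstable. Otherwise it is *essential*. An inessential arc always cuts off a disc.

The double of $\Sigma$ along the free boundary has Euler characteristic $4-4g-2r-o<0$. We may therefore fix a hyperbolic metric on $\Sigma$ in which the legs and the free boundary are geodesic and meet at right angles. We use the following standard facts (see [FM, Ch. 1], applied to the double).

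- Each essential arc or curve is isotopic to a unique geodesic, orthogonal to the free boundary in the case of an arc. The word *geodesic* will mean one of these.
- Geodesics minimize intersection numbers.
- A cut with essential members is ambient isotopic to a union of parallel copies of disjoint geodesics.

A *system* is a possibly empty set of disjoint geodesics. The non-empty systems are the simplices of the *arc-and-curve complex* $X(\Sigma)$. The pieces $\Sigma_j$ of a system $\sigma$ inherit metrics of the same kind, so they are stable, and
$$\{\text{systems in }\Sigma\text{ containing }\sigma\}\cong\prod_j\{\text{systems in }\Sigma_j\}.\tag{1}$$
The maximal size of a system is finite, and it is smaller for each piece of a non-empty system. "Induction on $\Sigma$" refers to this number.

For a cut $\lambda$, let $\lambda^{\rm ess}$ be the set of its essential members and $[\lambda]$ the system of their geodesics. An *absorption* deletes a member that joins an unstable piece to a different piece. It contracts a non-loop edge and does not change $(g,r)$ of the other piece. If the unstable piece is a strip or cylinder, it does not change the type of the other piece at all.

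**Lemma 1.** *One can pass by absorptions from $\lambda$ to $\lambda^{\rm ess}$. One can then pass to a cut isotopic to $[\lambda]$ by absorbing strips and cylinders.*

*Proof.* Inspection of the four unstable surfaces shows that any member lying in the unstable side of an inessential member is itself inessential, with a smaller unstable side. A minimal unstable side is therefore a piece, and we absorb it. Once all members are essential, consecutive parallel copies bound strips or cylinders. ∎

A *parametrized* cut has its members parametrized, up to reflection. For a curve $c$, let $T_{c^+}$ and $T_{c^-}$ be the Dehn twists about its two push-offs.

**Lemma 2.** *Let $\lambda$ be a parametrized cut with essential members. Consider the homeomorphisms of $\Sigma$ that preserve $\lambda$ and are isotopic to the identity, modulo isotopy relative to $\lambda$. They form a free abelian group with basis $T_{c^+}T_{c^-}^{-1}$, where $c$ runs over the curves of $\lambda$.*

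*Proof.* Let $f$ be such a homeomorphism. An essential arc or curve is not isotopic to its reverse, because no non-trivial element of the fundamental group of the double is conjugate to its inverse. So $f$ preserves the orientation, and hence the left-to-right order, of each family of parallel copies. Thus $f$ fixes $\lambda$ pointwise and preserves each piece.

Lift an isotopy from the identity to $f$ to the universal cover. The resulting lift $\tilde f$ commutes with deck transformations and preserves each lift of a leg or of a free boundary component. A lift of a curve of $\lambda$ is determined by its stabilizer. A lift of an arc is determined by the two free boundary components it joins. So $\tilde f$ preserves all these lifts, and hence every lifted piece and each of its sides.

On a stable piece, take the geodesic homotopy from $\tilde f$ to the identity, using a hyperbolic metric of that piece. It descends to a homotopy preserving each leg and each free boundary component setwise. Homotopic homeomorphisms are isotopic [FM, §1.4], so on this piece $f$ is a product of twists about its closed legs. The same is clear for strips and cylinders.

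Twists about disjoint, pairwise non-isotopic curves that are essential or parallel to closed legs are independent [FM, Ch. 3]. This holds both in the pieces and in $\Sigma$. A family of $n$ parallel curves of $\lambda$ gives $n+1$ independent twists in the pieces, all with the same image in $\Gamma(\Sigma)$. The kernel therefore has the stated basis. ∎

Let $P_{\mathcal F}(\Sigma)$ be the poset of systems with all pieces in $\mathcal F$, ordered by inclusion. Let $P^{\rm cyc}(\Sigma)$ have the same elements as $P_{\rm Pl}(\Sigma)$, with $\sigma\le\tau$ when $\sigma\subseteq\tau$ and $b_1(G_\sigma)=b_1(G_\tau)$.

**Proposition 3.** *Let $\mathcal F$ be topological or of the form $\mathcal S^+$. The homotopy fibre of $\mathbf E(\mathcal F)_\Sigma\to B\Gamma(\Sigma)$ is homotopy equivalent to $P_{\mathcal F}(\Sigma)$. That of $\mathbf E^{\rm cyc}_\Sigma\to B\Gamma(\Sigma)$ is homotopy equivalent to $P^{\rm cyc}(\Sigma)$. The equivalences are induced by $\Gamma(\Sigma)$-equivariant functors.*

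*Proof.* Sewing is a functor to a groupoid. By Quillen's Theorem B [Q1], its homotopy fibre is the nerve of the comma category $D$ over $\Sigma$.

Up to equivalence, an object of $D$ is a parametrized cut with pieces in $\mathcal F$. No sewing circle is null-homotopic, because the disc with a closed leg is excluded. A morphism deletes some members and carries the others to the target cut by a homeomorphism isotopic to the identity, taken up to isotopy relative to the remaining members. In the cyclic case, only morphisms preserving $b_1(G_\lambda)$ are allowed. We show that the equivariant functor $\lambda\mapsto[\lambda]$ is a homotopy equivalence.

By Lemma 1, $\lambda\mapsto\lambda^{\rm ess}$ is an endofunctor of $D$, and it receives a natural transformation from the identity. We may therefore restrict to cuts with essential members. Such a cut has its pieces in $\mathcal F$ exactly when $[\lambda]$ does, and $b_1(G_\lambda)=b_1(G_{[\lambda]})$.

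Fix a parametrized band around each geodesic, with disjoint bands for disjoint geodesics. This is possible by the collar lemma. Every remaining object is isomorphic to a standard one, consisting of a system $\sigma$ and a positive number of parallel copies of each $x\in\sigma$ in its band.

By Lemma 2, a morphism between standard objects is specified by the copies it keeps and by one integer for each kept copy of a curve. The integers measure the difference from the morphism that slides the kept copies across their bands. They add under composition.

Put $L_x=\mathbb Z$ if $x$ is a curve and $L_x=0$ if $x$ is an arc. Let $D_x$ be the Grothendieck construction of the semisimplicial group $[n]\mapsto L_x^{n+1}$, whose face maps are the projections. The description above identifies our category with the Grothendieck construction of
$$\sigma\longmapsto\prod_{x\in\sigma}D_x$$
over the opposite of the relevant poset.

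By [T], the nerve of $D_x$ is equivalent to the realization of $[n]\mapsto(BL_x)^{n+1}$. This is contractible, since inserting a base point gives an extra degeneracy. A second application of [T] completes the proof. ∎

## 3. Surgery and the proof of Theorem A

Fix a geodesic $x$. Let $i(y)$ be the number of points at which the geodesic $y$ crosses $x$, with $i(x)=0$.

**Lemma 4.** *Let $P$ be a set of systems, ordered by inclusion. Assume the following.*

*(a) Let $K$ be any finite set of geodesics, one of which crosses $x$. Then there are $y\in K$ and a finite set $\Delta$ of geodesics with $\sum_{z\in\Delta}i(z)<i(y)$, such that*
$$\sigma\cup\Delta\in P\quad\text{and}\quad(\sigma\cup\Delta)\setminus\{y\}\in P$$
*whenever $\sigma\in P$ and $y\in\sigma\subseteq K$.*

*(b) If no member of $\sigma\in P$ crosses $x$, then $\sigma\cup\{x\}\in P$.*

*(c) The poset $\{\sigma\in P:x\in\sigma\}$ is contractible.*

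*Then $P$ is contractible.*

*Proof.* Any map from a sphere to $P$ lands in $P_K=\{\sigma\in P:\sigma\subseteq K\}$ for some finite $K$. Suppose a member of $K$ crosses $x$, and take $y,\Delta$ from (a). Define maps $u,v:P_K\to P$ by
$$u(\sigma)=\begin{cases}\sigma\cup\Delta&y\in\sigma,\\ \sigma&y\notin\sigma,\end{cases}\qquad v(\sigma)=u(\sigma)\setminus\{y\}.$$
Both preserve order, and $\sigma\subseteq u(\sigma)\supseteq v(\sigma)$. So the inclusion of $P_K$ is homotopic to $v$.

The image of $v$ lies in $P_{K'}$ with $K'=(K\setminus\{y\})\cup\Delta$. The sum of $i$ over $K'$ is smaller than over $K$. After finitely many steps no member of $K$ crosses $x$. Then $\sigma\mapsto\sigma\cup\{x\}$ deforms $P_K$ into the contractible poset in (c). ∎

We produce $\Delta$ by surgery. A *guide* for $y$ is a subarc $w=[p,q]$ of $x$, with $q\in y$ and interior disjoint from $y$, of one of two types:

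- **Type I:** $p$ is an endpoint of the arc $x$.
- **Type II:** $p\in y$, and $w$ meets $y$ from the same side at both ends.

Let $R$ be the part of a thin regular neighbourhood of $y\cup w$ on the side of $y$ containing $w$. Let $\eta$ be the frontier of $R$ with $y$ removed, and put $\Delta=[\eta]$.

In type I, if $y$ is an arc, then $R$ is a disc and $\eta$ consists of two arcs. If $y$ is a curve, then $R$ is an annulus and $\eta$ is one arc. In type II, $\eta$ has closed components. They are homotopic to geodesic bigons, so they are not null-homotopic.

The members of $\eta$ run parallel to $y$ and $w$, and the crossing at $q$ has disappeared. Hence $\sum_{z\in\Delta}i(z)<i(y)$. Moreover:

> (2) Suppose $y\in\sigma$ and $w$ misses the other members of the system $\sigma$. Then $\sigma\cup\eta$ is a cut, $R$ is one of its pieces, and $y$ joins $R$ to a different piece. The systems of this cut, before and after deleting $y$, are $\sigma\cup\Delta$ and $(\sigma\cup\Delta)\setminus\{y\}$.

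If $x$ is an oriented arc and $K$ is as in (a), let $q$ be the first point at which a member $y$ of $K$ crosses $x$. The initial segment of $x$ up to $q$ is a guide of type I, which we call the *first guide*. It satisfies the hypothesis of (2) for every system $\sigma$ with $y\in\sigma\subseteq K$.

**Proof of Theorem A.** By Proposition 3, we must show that $P=P_{\mathcal T}(\Sigma)$ is contractible. We use induction on $\Sigma$.

If $\Sigma\in\mathcal T$, the empty system is a least element of $P$. Otherwise $\Sigma$ is neither a disc nor an annulus. Since it has free boundary, it contains an arc that does not cut off a disc. Let $x$ be its geodesic. We check the hypotheses of Lemma 4.

Condition (b) holds because $\mathcal T$ is closed under cutting. Each piece of $x$ has free boundary, so (c) follows from (1) and induction.

For (a), use the first guide. The pieces of $\sigma\cup\eta$ lie in $\mathcal T$, again by closure under cutting. Deleting $y$ attaches $R$ to a different piece. This attaches either a disc along an interval or an annulus along a circle, so it does not change $(g,r)$ of that piece. Thus the pieces still lie in $\mathcal T$. By Lemma 1, both systems in (2) belong to $P$. ∎

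## 4. Proof of Theorem B

For a cut $\lambda$, put
$$N(\lambda)=\ker(\pi_1\Sigma\to\pi_1G_\lambda).$$
This is the normal closure of the fundamental groups of the pieces. If $\lambda\subseteq\lambda'$, then $N(\lambda')\subseteq N(\lambda)$, with equality exactly when the contracted edges form a forest. In particular $N(\lambda)=N([\lambda])$. It follows that $P^{\rm cyc}(\Sigma)$ is the disjoint union of the posets
$$P_N(\Sigma)=\{\sigma\in P_{\rm Pl}(\Sigma):N(\sigma)=N\},$$
each ordered by inclusion. By Proposition 3, it suffices to show that $P_N(\Sigma)$ is non-empty exactly for compression subgroups, and is then contractible.

### Step 1: the subgroups that occur

The fundamental group of a planar piece is normally generated by its boundary circles. Pushing these into the pieces shows that $N(\sigma)$ is a compression subgroup for every $\sigma\in P_{\rm Pl}(\Sigma)$.

Conversely, let $N$ be a compression subgroup, normally generated by a set $\gamma$ of disjoint curves. Cut along $\gamma$ and cap all closed legs of the pieces with discs. Call the results $S_j$. By van Kampen's theorem, $\pi_1\Sigma/N$ is the free product of a free group and the groups $\pi_1S_j$. So each $\pi_1S_j$ is free, and each $S_j$ is a sphere or has boundary.

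Cut each $S_j$ with boundary into a disc, using arcs that avoid the caps. Together with $\gamma$, these arcs form a cut $\lambda$ of $\Sigma$. Its pieces are planar, and their fundamental groups are normally generated by their closed legs. Hence $[\lambda]\in P_N(\Sigma)$.

### Step 2: the covering space

Fix $\tau\in P_N(\Sigma)$, and let $\hat\Sigma$ be the covering space corresponding to $N$. It is a tree of copies of the pieces of $\tau$. Thus $H_1(\hat\Sigma;\mathbb Z/2)$ is spanned by loops in planar pieces, and any two loops in $\hat\Sigma$ have even intersection number. In particular, every simple closed curve separates $\hat\Sigma$.

For $a,b\in\partial\hat\Sigma$, write $a\sim b$ if a path from $a$ to $b$ has even intersection number with every loop in the interior. This does not depend on the path, and it is an equivalence relation. Points on the same boundary component are equivalent. An embedded arc separates $\hat\Sigma$ exactly when its ends are equivalent. We claim:

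> (3) If $\nu$ is an equivalence class and $\hat z$ is a separating curve or arc with no end in $\nu$, then $\nu$ lies on one side of $\hat z$.

For a curve this follows from the definition. For an arc, suppose that $a,b\in\nu$ lie in opposite sides $U,U'$, and let $e$ be an end of $\hat z$. Choose a path from $a$ to $e$ in $U$ and a path from $e$ to $b$ in $U'$. Since $a\sim b$, these two paths have the same mod 2 intersection number with each loop.

The first path misses all loops in the interior of $U'$, and the second misses all loops in the interior of $U$. These loops span $H_1(\hat\Sigma;\mathbb Z/2)$. So both paths meet every loop evenly, and $e\in\nu$. This contradiction proves (3).

Call an arc or curve in $\Sigma$ *good* if its lifts to $\hat\Sigma$ are compact and separating. All members of systems in $P_N(\Sigma)$ are good. If a cut $\lambda$ has only good members, the dual graph of its preimage is a tree, so $N\subseteq N(\lambda)$. Consequently:

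> (4) If a cut $\lambda$ is obtained from $\sigma\in P_N(\Sigma)$ by adding good members, then its pieces are planar and $N(\lambda)=N$.

### Step 3: contractibility

We use induction on $\Sigma$. If $\tau$ is empty, it is a least element. Otherwise choose $x\in\tau$ and apply Lemma 4. Condition (b) follows from (4).

For (c), let $\sigma\ni x$ induce systems $\sigma_j$ on the pieces $\Sigma_j$ of $x$. Then $N(\sigma)$ is the normal closure of the images of the $N(\sigma_j)$. Conversely, $N(\sigma_j)$ is the preimage of $N(\sigma)$, because $G_{\sigma_j}$ is a subgraph of $G_\sigma$. Hence
$$\{\sigma\in P_N(\Sigma):x\in\sigma\}\cong\prod_jP_{N(\tau_j)}(\Sigma_j),$$
which is contractible by induction.

It remains to check (a). If some member of $K$ crosses $x$ and is not good, take it as $y$ and put $\Delta=\emptyset$. The condition is then vacuous. So assume that all members of $K$ crossing $x$ are good. Below, $\hat y$ and $\hat z$ denote lifts of such members.

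Traverse a lift $\hat x$ once, as a path. If $x$ is an arc, let $\nu$ be the class of the ends of $\hat x$. If $x$ is a curve, start away from all crossings and put $\nu=\emptyset$.

Call a crossing of $\hat x$ with $\hat y$ *closing* if $\hat y$ has already crossed $\hat x$ at an earlier point, or if $\hat y$ has its ends in $\nu$. Closing crossings exist. Otherwise some $\hat y$ with no end in $\nu$ would cross $\hat x$ exactly once, and so would separate its initial point from its final point. These points either coincide or both lie in $\nu$, so this is impossible by (3).

Let $q\in\hat x\cap\hat y$ be an earliest closing crossing. Let $p$ be the previous point of $\hat y$ on $\hat x$. If there is none, let $p$ be the initial point of $\hat x$; in that case $p$ and the ends of $\hat y$ all lie in $\nu$. Put $\hat w=[p,q]$.

Suppose that some $\hat z$ disjoint from $\hat y$ meets $\hat w$. None of its crossings before $q$ is closing. So it crosses $\hat w$ exactly once and has no end in $\nu$. It therefore separates $p$ from $\hat y$. This is absurd if $p\in\hat y$, and it contradicts (3) otherwise.

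Thus $\hat w$ misses every $\hat z$ disjoint from $\hat y$, including the other lifts of $y$. If $p\in\hat y$, then $\hat w$ meets $\hat y$ from the same side at both ends, since $\hat y$ separates. So the image $w$ of $\hat w$ is a guide, and (2) applies to every system $\sigma$ with $y\in\sigma\subseteq K$.

The region $R$ lifts homeomorphically along $\hat y\cup\hat w$. Each member of $\eta$ therefore lifts either to a closed curve or to an arc. The ends of such an arc lie next to the ends of $\hat y$ or, in type I, next to $p$. All these points are equivalent, so the members of $\eta$ are good.

If $\sigma\in P_N(\Sigma)$, then by (4) the cut $\sigma\cup\eta$ has planar pieces and subgroup $N$. Deleting $y$ contracts a non-loop edge, which preserves both properties. By Lemma 1, both systems in (2) lie in $P_N(\Sigma)$. This proves (a), and with it Theorem B. ∎

**Proof of the Corollary.** If $\Sigma$ has free boundary, use Theorem A. If it is planar, $P_{\rm Pl}(\Sigma)$ has a least element.

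Suppose $\Sigma$ has no free boundary and $g\ge1$. Sewing a cycle of closed edges creates genus, so $\mathbf E(\mathrm{Pl})_\Sigma=\mathbf E^{\rm cyc}_\Sigma$. Take two curves that cross exactly once, and extend each to a system with planar pieces. By Step 2, no compression subgroup contains both curves. So these two systems have different subgroups, and the homotopy fibre is disconnected. ∎

## 5. Proof of Theorem C

Write $S^{-1}=\emptyset$. Let $A_m$ be the annulus with one closed leg and $m\ge1$ open legs. We use three known results.

- If $\Sigma$ has no free boundary, $X(\Sigma)$ is the curve complex. It is homotopy equivalent to a wedge of spheres of dimension $d(\Sigma)$ [Har, Thm. 3.5], and it is not contractible [Har, IJ].
- If $\Sigma$ is a disc with $m\ge3$ open legs, $X(\Sigma)$ is the complex of diagonals of an $m$-gon. It is a sphere $S^{m-4}$ [Lee].
- Capping the closed leg and taking the branched double cover identifies $X(A_m)$ with the complex of centrally symmetric dissections of a $2m$-gon. It is a sphere $S^{m-2}$ [Si].

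**Proposition 5.** *If the stable surface $\Sigma$ has an empty circle, then $X(\Sigma)$ is contractible. Otherwise $X(\Sigma)$ is homotopy equivalent to a non-contractible wedge of spheres of dimension $d(\Sigma)$.*

*Proof.* Assume that $\Sigma$ is not covered by the three results above. Choose a boundary circle $\beta$ that is not a closed leg, and choose it empty if possible. Let $m$ be its number of open legs.

Call an arc or curve *peripheral* if it can be homotoped into $\beta$, relative to its ends in the case of an arc. Let $Y(\Sigma)\subseteq X(\Sigma)$ be the full subcomplex on the non-peripheral geodesics.

*Step 1: $Y(\Sigma)$ is contractible.* A non-peripheral arc with an end on $\beta$ is essential, since inessential arcs cut off discs. Such an arc exists. If another circle has free boundary, join it to $\beta$. Otherwise $\Sigma$ is neither a disc nor an annulus, and there is a non-peripheral arc from $\beta$ to itself. Let $x$ be the geodesic of such an arc, oriented to start on $\beta$.

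Let $P$ be the poset of systems with at least one non-peripheral member. Deleting the peripheral members deformation retracts $P$ onto the face poset of $Y(\Sigma)$. We apply Lemma 4 to $P$.

Condition (b) is clear, and the poset in (c) has least element $\{x\}$. For (a), use the first guide. If $y$ is peripheral, deleting it leaves a non-peripheral member. If $y$ is not peripheral, then some arc of $\eta$ is not peripheral either, because $y$ is recovered up to homotopy by joining the ends of $\eta$ next to $p$. That arc has an end on $\beta$, so it gives a non-peripheral member of $\Delta$. Hence $P$ is contractible.

If $m=0$, all peripheral arcs and curves are inessential, so $X(\Sigma)=Y(\Sigma)$. This proves the first assertion.

Now suppose there are no empty circles. The curve parallel to $\beta$ cuts $\Sigma$ into $A_m$ and a stable surface $\Sigma'$. Let $\delta$ be its geodesic, and let $X'$ be the full subcomplex of $X(\Sigma)$ on all other geodesics.

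*Step 2: $X'$ is contractible.* Let $\tau$ be a non-empty system of peripheral arcs. Its pieces are discs and one surface $\Sigma_\tau$, which differs from $\Sigma$ only in the number of open legs on $\beta$. The non-peripheral geodesics disjoint from $\tau$ span $Y(\Sigma_\tau)$, which is contractible by Step 1.

The complex $X'$ is built from $Y(\Sigma)$ by attaching the joins $\tau*Y(\Sigma_\tau)$ along $\partial\tau*Y(\Sigma_\tau)$, in order of increasing dimension of $\tau$. Both joins are contractible, so $X'$ is contractible.

*Step 3.* The complex $X(\Sigma)$ is obtained from $X'$ by coning off the link of $\delta$. By (1), this link is $X(A_m)*X(\Sigma')$. Hence
$$X(\Sigma)\simeq S^0*S^{m-2}*X(\Sigma')=S^{m-1}*X(\Sigma').$$
Since $d(\Sigma)=d(\Sigma')+m$, the result follows by induction on the number of circles carrying open legs. ∎

In particular,
$$X(\Sigma)\text{ is }k\text{-connected}\iff\Sigma\notin\mathcal S_k.\tag{5}$$

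We also use Quillen's fibre lemma [Q2, Prop. 7.6]. It says that if $f:P\to Q$ is a map of posets and every $f^{-1}(Q_{\ge q})$ is $k$-connected, then $P$ is $k$-connected if and only if $Q$ is.

**Proof of Theorem C.** By Proposition 3, the homotopy fibre over $\Sigma$ is $P_{\mathcal S}(\Sigma)$. For any system $\sigma$ with pieces $\Sigma_j$, (1) gives
$$\{\tau\in P_{\mathcal S}(\Sigma):\tau\supseteq\sigma\}\cong\prod_jP_{\mathcal S}(\Sigma_j).\tag{6}$$

If $\Sigma\in\mathcal S$, then $P_{\mathcal S}(\Sigma)$ has a least element and is contractible. If $\Sigma\notin\mathcal S$, it is a subposet of the face poset of $X(\Sigma)$. Combining the fibre lemma with (5) and (6) gives:

> (7) Suppose $\Sigma\notin\mathcal S$, and $P_{\mathcal S}(\Sigma_j)$ is $k$-connected for every piece $\Sigma_j$ of every non-empty system. Then $P_{\mathcal S}(\Sigma)$ is $k$-connected if and only if $\Sigma\notin\mathcal S_k$.

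If $\mathcal S\supseteq\mathcal S_k$, then (7) and induction on $\Sigma$ show that all fibres are $k$-connected. Conversely, if all fibres are $k$-connected, then (7) shows that no surface outside $\mathcal S$ lies in $\mathcal S_k$. This proves part 1.

For part 2, let $\mathcal S=\mathcal S_k\cap\mathcal T$. Since $\mathcal T$ is closed under cutting, the same induction shows that $P_{\mathcal S}(\Sigma)$ is $k$-connected for every stable $\Sigma\in\mathcal T$.

Now let $\Sigma$ be any stable surface with free boundary. By (6), the inclusion $P_{\mathcal S}(\Sigma)\to P_{\mathcal T}(\Sigma)$ satisfies the hypothesis of the fibre lemma. Its target is contractible by the proof of Theorem A. Hence $P_{\mathcal S}(\Sigma)$ is $k$-connected. ∎

## References

- [BK] B. Bakalov, A. Kirillov Jr., *On the Lego-Teichmüller game*, Transform. Groups 5 (2000).
- [BR] L. Basualdo Bonatto, M. Robertson, *Galois actions on surfaces and a higher genus Grothendieck–Teichmüller group*, arXiv:2606.01466.
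- [BSZ] S. Barkan, J. Steinebrunner, A. Y. Zhang, *Open 2D TFTs admit initial open-closed extensions*, arXiv:2509.02553.
- [C1] K. Costello, *The A-infinity operad and the moduli space of curves*, arXiv:math/0402015.
- [C2] K. Costello, *Topological conformal field theories and Calabi–Yau categories*, Adv. Math. 210 (2007).
- [DM] M. Doubek, M. Markl, *Open-closed modular operads, Cardy condition and string field theory*, arXiv:1611.08759.
- [FM] B. Farb, D. Margalit, *A Primer on Mapping Class Groups*, Princeton, 2012.
- [G] J. Giansiracusa, *The framed little 2-discs operad and diffeomorphisms of handlebodies*, J. Topol. 4 (2011); arXiv:1008.3272.
- [Har] J. Harer, *The virtual cohomological dimension of the mapping class group of an orientable surface*, Invent. Math. 84 (1986).
- [Hat] A. Hatcher, *On triangulations of surfaces*, Topology Appl. 40 (1991).
- [IJ] N. Ivanov, L. Ji, *Infinite topology of curve complexes and non-Poincaré duality of Teichmüller modular groups*, Enseign. Math. 54 (2008).
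- [KLR] L. Kong, Q. Li, I. Runkel, *Cardy algebras and sewing constraints, II*, Adv. Math. 262 (2014).
- [KP] R. Kaufmann, R. Penner, *Closed/open string diagrammatics*, Nuclear Phys. B 748 (2006).
- [Lee] C. Lee, *The associahedron and triangulations of the n-gon*, European J. Combin. 10 (1989).
- [Lew] D. Lewellen, *Sewing constraints for conformal field theories on surfaces with boundaries*, Nuclear Phys. B 372 (1992).
- [LP] A. Lauda, H. Pfeiffer, *Open-closed strings: two-dimensional extended TQFTs and Frobenius algebras*, Topology Appl. 155 (2008).
- [McC] D. McCullough, *Virtually geometrically finite mapping class groups of 3-manifolds*, J. Differential Geom. 33 (1991).
- [Q1] D. Quillen, *Higher algebraic K-theory I*, Lecture Notes in Math. 341, 1973.
- [Q2] D. Quillen, *Homotopy properties of the poset of nontrivial p-subgroups of a group*, Adv. Math. 28 (1978).
- [Si] R. Simion, *A type-B associahedron*, Adv. Appl. Math. 30 (2003).
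- [St] J. Steinebrunner, *2-dimensional topological field theories via the genus filtration*, lecture, Perimeter Institute, 2025, PIRSA:25050034.
- [T] R. Thomason, *Homotopy colimits in the category of small categories*, Math. Proc. Cambridge Philos. Soc. 85 (1979).
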